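\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\rr}{{\mathbb{R}}}
\newcommand{\sS}{{\mathbb{S}}}
\newcommand{\E}{{\mathbb{E}}}
\newcommand{\PP}{{\mathbb{P}}}
\newcommand{\QQ}{{\mathbb{Q}}}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{{\rm d}}
\newcommand{\bm}{{\mathbf m}}
\newcommand{\cX}{{\mathcal{X}}}
\newcommand{\cZ}{{\mathcal{Z}}}
\newcommand{\cL}{{\mathcal{L}}}
\newcommand{\cA}{{\mathcal{A}}}
\newcommand{\cE}{{\mathcal{E}}}
\newcommand{\cF}{{\mathcal{F}}}
\newcommand{\ig}{[\![}
\newcommand{\id}{]\!]}
\newcommand{\vip}{\vskip.15cm}

\begin{document}

\title[Collisions of the Keller-Segel particle system: a short proof]
{A short proof of the collision theorem for the supercritical Keller-Segel particle system}
\author{Claude}
\date{Autonomous unpublished manuscript}
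\subjclass[2020]{60H10, 60K35}
\keywords{Keller-Segel particle system, Collisions, Martingale problem, Occupation measures}

\begin{abstract}
The Keller-Segel particle system is made of $N$ planar Brownian particles, any two of which
attract each other with a force $\theta/(Nr)$ at distance $r$. For $\theta\geq 2$ and $N>3\theta$,
Fournier and Tardy proved that it explodes by forming a cluster of exactly $\lceil 2N/\theta\rceil$
particles, and they described the cascade of smaller collisions leading to explosion.
We give a short proof of the whole of their theorem, with no Girsanov transform, no skew-product
decomposition and no potential theory. The Dirichlet form only serves to write a martingale problem,
for test functions whose gradients agree on colliding particles. Continuity at explosion follows by
testing against symmetric functions. The size of the final cluster and every step of the cascade
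follow from a single estimate on an occupation measure.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{The model}
Throughout the paper, $\theta\geq 2$ and the integer $N>\theta$ are fixed. The Keller-Segel particle
system $X_t=(X^1_t,\dots,X^N_t)\in(\rr^2)^N$ is formally given by
\begin{equation}\label{sde}
\dd X^i_t=\dd B^i_t-\frac\theta N\sum_{j\neq i}\frac{X^i_t-X^j_t}{\|X^i_t-X^j_t\|^2}\,\dd t,
\qquad i\in\ig 1,N\id,
\end{equation}
with $B^1,\dots,B^N$ independent planar Brownian motions. It explodes in finite time, and
Fournier and Tardy \cite[Theorem 5]{ft} determined which groups of particles meet up to explosion, and
in which order. Our purpose is to prove their theorem in a few pages.

\subsection{Configurations and clusters}
For $x\in(\rr^2)^N$ and a nonempty $K\subset\ig1,N\id$, let
\begin{gather*}
S_K(x)=\frac1{|K|}\sum_{i\in K}x^i,\qquad
R_K(x)=\sum_{i\in K}\|x^i-S_K(x)\|^2=\frac1{2|K|}\sum_{i,j\in K}\|x^i-x^j\|^2,\\
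\delta_K(x)=\min_{i\in K,\,j\notin K}\|x^i-x^j\|\qquad(\hbox{with }\delta_{\ig1,N\id}=\infty).
\end{gather*}
The {\it clusters} of $x$ are the classes of the equivalence relation $x^i=x^j$ on $\ig1,N\id$.
Thus $K$ is a cluster of $x$ if and only if $R_K(x)=0<\delta_K(x)$. This is what is called a
$K$-collision in \cite{ft}. We denote by $E_k$ the open set of configurations all of whose clusters
have fewer than $k$ elements.

\subsection{The Bessel dimensions}
We set
$$
d(k)=(k-1)\Big(2-\frac{k\theta}N\Big),\qquad k_0=\Big\lceil\frac{2N}\theta\Big\rceil,\qquad k_1=k_0-1.
$$
We also set $k_2=k_0-2$ if $d(k_0-2)<2$, and $k_2=k_0-1$ otherwise.
The following facts, taken from \cite{ft}, are checked in Appendix~\ref{app}.

\begin{lemma}\label{dim}
We have $3\leq k_0\leq N$, $d(k)>0$ for $2\leq k<k_0$, and $d(k)\leq0$ for $k\geq k_0$.
If $N>3\theta$, then $k_0\geq7$, $d(k)<2$ for $k\in\{2,k_2,k_1\}$, and $d(k)\geq2$ for
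$3\leq k\leq k_2-1$.
\end{lemma}

\subsection{Generator and definition of the process}
Let $\bm(x)=\prod_{i<j}\|x^i-x^j\|^{-2\theta/N}$ and $\mu(\dd x)=\bm(x)\dd x$. Writing $\nabla_i$ for the
gradient in the variable $x^i$, the formal generator of \eqref{sde} is, on $E_2$,
\begin{equation}\label{gen}
\cL f=\frac1{2\bm}{\rm div}(\bm\nabla f)
=\frac12\Delta f-\frac\theta N\sum_{i<j}\frac{(x^i-x^j)\cdot(\nabla_if-\nabla_jf)}{\|x^i-x^j\|^2}.
\end{equation}

\begin{defi}\label{ks}
Let $\cX=E_{k_0}$. A $KS(\theta,N)$-process is a Hunt process $((X_t)_{t\geq0},(\PP_x))$ on $\cX$, with
cemetery $\triangle$ and life-time $\zeta$, such that:

\vip
(P1) its paths are continuous from $[0,\infty)$ into the one-point compactification
$\cX\cup\{\triangle\}$;

(P2) it is $\mu$-symmetric, and its Dirichlet space $(\cE,\cF)$ on $L^2(\mu)$ has the core
$C_c^\infty(\cX)$, on which $\cE(f,g)=\frac12\int\nabla f\cdot\nabla g\,\dd\mu$
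(in particular, $\mu$ is finite on compact subsets of $\cX$);

(P3) $\PP_x(X_t\in A)=0$ for all $x\in E_2$, all $t>0$ and all Lebesgue-null Borel sets $A\subset\cX$.
\end{defi}

This is the process to which the theorem of Fournier and Tardy refers. Its existence is a separate
statement, \cite[Proposition 2]{ft}. We fix any such process, and use nothing about it beyond
Definition~\ref{ks}.

\subsection{Main results}
The set of instants of $K$-collision is denoted by
$$
\cZ_K=\{t\in[0,\zeta)\;:\;K\hbox{ is a cluster of }X_t\}.
$$

\begin{thm}[Fournier-Tardy]\label{main}
Assume that $N>3\theta$ and let $x\in E_2$. The following holds $\PP_x$-a.s.

\vip
(i) $\zeta<\infty$, and $X_t$ converges in $(\rr^2)^N$ to a limit $X_{\zeta-}$ as $t\uparrow\zeta$.

(ii) $X_{\zeta-}$ has a cluster $K_0$ with $|K_0|=k_0$, and it has no larger cluster.

(iii) If $K\subset K_0$, $|K|=k_1$ and $0\leq t<\zeta$, then $\cZ_K\cap(t,\zeta)$ is infinite and has no
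isolated point.

(iv) Suppose that $k_2=k_0-2$. If $L\subset K\subset K_0$, $|L|=k_2$, $|K|=k_1$, $t\in\cZ_K$ and
$0\leq s<t$, then $\cZ_L\cap(s,t)$ is infinite and has no isolated point.

(v) If $3\leq|K|\leq k_2-1$, then $\cZ_K=\emptyset$.

(vi) If $L\subset K\subset K_0$, $|L|=2$, $|K|=k_2$, $t\in\cZ_K$ and $0\leq s<t$, then
$\cZ_L\cap(s,t)$ is infinite and has no isolated point.
\end{thm}

We will deduce it from the next statement, which does not require $N>3\theta$.

\begin{thm}\label{general}
Let $x\in E_2$. The following holds $\PP_x$-a.s.

\vip
(a) $\zeta<\infty$, and $X_{\zeta-}=\lim_{t\uparrow\zeta}X_t$ exists in $(\rr^2)^N\setminus E_{k_0}$.
We then set $\bar X_t=X_t$ for $t<\zeta$ and $\bar X_\zeta=X_{\zeta-}$.

(b) If $d(|K|)\geq2$, then $\cZ_K=\emptyset$.

(c) Let $L\subsetneq K$ with $|L|\geq2$ and $d(|L|)<2$. If $0\leq s<t\leq\zeta$ and if $K$ is a cluster of
$\bar X_t$, then $\cZ_L\cap(s,t)\neq\emptyset$.

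(d) If $|L|\geq2$ and $d(|L|)<2$, then $\cZ_L$ has no isolated point.
\end{thm}

\subsection{References}
Fournier-Jourdain \cite{fj} studied \eqref{sde} up to the first collision of three or more particles,
and Cattiaux-P\'ed\`eches \cite{cp} introduced Dirichlet forms for this model.
The only complete proof of Theorem~\ref{main} known to us is the original one \cite{ft}.
Two recent works are close to it. Van Meurs-Tardy \cite{vmt} treat signed Coulomb particles, removed
when they collide, by means of Girsanov's theorem and scaling, and they suggest that their method
might simplify the Keller-Segel case. Tardy \cite{t} gives a pathwise meaning to \eqref{sde} and proves
uniqueness in law, the Feller property and the existence of $X_{\zeta-}$, relying on the decomposition
of \cite{ft}. He also exhibits a core generated by functions of the variables $(S_K,R_K)$ of separated
groups. These are examples of the admissible functions used below.

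\vip
We borrow several ideas. The computation of $\cL R_K$ appears in \cite{fj,ft}. The regularization of
$\bm$ in Lemma~\ref{ito} comes from \cite{ft}, as does the idea of following the shape of a collapsing
group in the clock $\int\dd t/R_K(X_t)$. Symmetrizing the interaction is classical for the Keller-Segel
equation, where it gives a weak limit at the blow-up time, see Senba-Suzuki \cite{ss}. Passing to the
limit in normalized occupation measures is the Krylov-Bogolyubov method; see Bena\"im \cite{b} for its
use in deciding whether a process approaches a boundary. Step~3 of the proof of Proposition~\ref{key}
is Hopf's barrier argument, see \cite[Section 3.2]{gt}.

\subsection{What is simplified}
The proof in \cite{ft} decomposes the system into a Brownian motion, a squared Bessel process and a
spherical process, and decouples distant groups by a Girsanov theorem for Dirichlet forms. It obtains
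(i) by a reverse induction on subsets. It obtains (ii), (iii), (iv) and (vi) from three special cases,
treated by recurrence, transience and comparison arguments. All this holds quasi-everywhere and is then
extended to $E_2$.

None of these steps is needed here. We work with the process $X$ alone, under $\PP_x$ for a given
$x\in E_2$, and the three special cases become one proposition. The outside results we use are Doob's
inequalities and the relation between a Dirichlet form and its generator.

\subsection{Plan of the paper}
Section~\ref{nota} fixes some notation and Section~\ref{ideas} outlines the argument.
The martingale problem is obtained in Section~\ref{adm}.
Points (a) and (d) of Theorem~\ref{general} are proved in Sections~\ref{expl} and \ref{isol}.
Section~\ref{coll} contains the main estimate, and Section~\ref{concl} concludes.

\section{Notation}\label{nota}

The letter $C$ stands for a finite deterministic constant, which may change from line to line.
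Relations involving $\cL$ are understood on $E_2$, and we put $\cL f=0$ elsewhere. This is harmless: by
(P3) and Fubini's theorem, if $x\in E_2$, then $\PP_x$-a.s., $X_t\in E_2$ for a.e. $t<\zeta$.
We constantly use the rules
$$
\cL(fg)=f\cL g+g\cL f+\nabla f\cdot\nabla g,\qquad
\cL(\phi(f))=\phi'(f)\cL f+\tfrac12\phi''(f)\|\nabla f\|^2 .
$$

For an open set $D\subset\cX$, let $\tau_D=\inf\{t\geq0:X_t\notin D\}\leq\zeta$. When $D$ and a starting
point $x\in D$ are given, we set, for $n$ so large that $x\in D_n$,
$$
D_n=\{y\in D:\|y\|<n,\ {\rm dist}(y,(\rr^2)^N\setminus D)>1/n\},\qquad\tau_n=n\land\tau_{D_n}.
$$
The closure $\bar D_n$ is a compact subset of $D$. By (P1), $X_t\in\bar D_n$ for $t\leq\tau_n$, and
$\tau_n\uparrow\tau_D$.

\section{Main ideas of the proof}\label{ideas}

This section is only a guide, and is not used afterwards.

\vip
In \eqref{gen}, the singularity of the pair $(i,j)$ is multiplied by $\nabla_if-\nabla_jf$. If this
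difference vanishes where $x^i=x^j$, then $\cL f$ is locally bounded and Dynkin's formula holds through
all collisions. The functions $\sum_i\varphi(x^i)$ are of this kind. They show that the set of positions
converges at explosion, and a continuous path cannot oscillate between finitely many labellings of this set.

\vip
Suppose next that a group $K$ collapses while a subgroup $L$ with $d(|L|)<2$ does not collide.
In the clock $\int\dd t/R_K(X_t)$, the drift of $\log R_K(X_t)$ is bounded, so this clock must have
infinite mean. The shape of the group, which lives on a compact sphere, then has a long-run distribution
$\nu$. Three explicit test functions show that this is absurd. By the first, $\nu$ vanishes near a shape in
which $L$ is a cluster. By the second, it vanishes on all shapes without collision. By the third, it
cannot be carried by the remaining shapes.

\section{Admissible functions}\label{adm}

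\begin{defi}
Let $D\subset\cX$ be open. A function $f\in C^2(D)$ is {\rm admissible} on $D$ if
$\nabla_if(y)=\nabla_jf(y)$ whenever $y\in D$ and $y^i=y^j$.
\end{defi}

This is a local property, and a $C^2$ function of finitely many admissible functions is admissible.
If $f$ is admissible, then $\|\nabla_if-\nabla_jf\|/\|y^i-y^j\|$ is locally bounded on $D$: near a point
of the subspace $\{y^i=y^j\}$, compare $y$ with its orthogonal projection on this subspace and use that
$\nabla f$ is locally Lipschitz. Hence $\cL f$ is locally bounded on $D$.

\begin{lemma}\label{ito}
Let $f$ be admissible on $D$ and let $x\in D\cap E_2$. For each $n$, the process
$f(X_{t\land\tau_n})-\int_0^{t\land\tau_n}\cL f(X_s)\dd s$ is a bounded continuous $\PP_x$-martingale.
\end{lemma}

\begin{proof}
{\it Step 1.} Assume first that $f\in C_c^2(\cX)$ is admissible on $\cX$, and set
$f(\triangle)=\cL f(\triangle)=0$. By mollification, $f\in\cF$ and
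$\cE(f,g)=\frac12\int\nabla f\cdot\nabla g\,\dd\mu$ for $g\in C_c^\infty(\cX)$. For $\alpha>0$, let
$\bm_\alpha(y)=\prod_{i<j}(\|y^i-y^j\|^2+\alpha)^{-\theta/N}\leq\bm(y)$. The function
$\cL_\alpha f=(2\bm_\alpha)^{-1}{\rm div}(\bm_\alpha\nabla f)$ is given by \eqref{gen} with $\alpha$ added
to each denominator, so it is bounded uniformly in $\alpha$. Letting $\alpha\to0$ in
$$
\frac12\int\nabla f\cdot\nabla g\;\bm_\alpha\,\dd y=-\int g\,\cL_\alpha f\;\bm_\alpha\,\dd y,
$$
we get $\cE(f,g)=-\int g\,\cL f\,\dd\mu$ by dominated convergence. Since $\cL f\in L^2(\mu)$, this extends
to all $g\in\cF$. This means that $f$ belongs to the domain of the $L^2(\mu)$-generator of $X$, with
image $\cL f$, see \cite[Section 1.3]{fot}. Consequently, for each $t\geq0$,
$$
\E_y[f(X_t)]-f(y)=\int_0^t\E_y[\cL f(X_s)]\,\dd s\qquad\hbox{for Lebesgue-a.e. }y\in\cX.
$$
By (P3) and the Markov property, $M_t=f(X_t)-\int_0^t\cL f(X_s)\dd s$ is thus a $\PP_x$-martingale on
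$(0,\infty)$. It is continuous by (P1) and bounded on bounded time intervals, so it is a martingale on
$[0,\infty)$.

\vip
{\it Step 2.} In general, for $z\in D$, take $\eta>0$ so small that the closed ball $\bar B(z,\eta)$ is
contained in $D$ and that, on this ball, $y^i=y^j$ implies $z^i=z^j$. Then
$y\mapsto(\eta^2-\|y-z\|^2)_+^3$ is admissible on $\cX$. Some finite sum $\psi$ of such functions is larger
than a constant $c>0$ on $\bar D_n$. Let $\phi$ be smooth, with $\phi(0)=0$ and $\phi=1$ on $[c,\infty)$.
Then $\phi(\psi)f$ is admissible, compactly supported in $D$, and equal to $f$ near $\bar D_n$.
Apply Step~1 to it and stop at $\tau_n$.
\end{proof}

\begin{lemma}\label{super}
Let $f\geq0$ be admissible on $D$ and let $x\in D\cap E_2$.

\vip
(i) If $\cL f\leq-g$ with $g\geq0$ continuous on $D$, then $Y_t=f(X_t)+\int_0^tg(X_s)\dd s$ satisfies
$\PP_x(\sup_{t<\tau_D}Y_t>a)\leq f(x)/a$ for all $a>0$.

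(ii) If $\cL f$ is bounded from above, then $\PP_x$-a.s. on $\{\tau_D<\infty\}$, $f(X_t)$ has a finite
limit as $t\uparrow\tau_D$.
\end{lemma}

\begin{proof}
In (i), $Y_{\cdot\land\tau_n}$ is a nonnegative supermartingale by Lemma~\ref{ito}. Apply the maximal
inequality and let $n\to\infty$. In (ii), if $\cL f\leq C$ with $C\geq0$, then $Y_t=e^{-Ct}(1+f(X_t))$,
stopped at $\tau_n$, is again a nonnegative supermartingale. The maximal and upcrossing inequalities give
bounds that do not depend on $n$. Hence a.s., on $[0,\tau_D)$, $Y$ is bounded and crosses each rational
interval finitely many times.
\end{proof}

\begin{lemma}\label{bessel}
For $|K|\geq2$, the function $R_K$ is admissible on $\{y\in\cX:\delta_K(y)>0\}$, where
$$
\|\nabla R_K\|^2=4R_K\qquad\hbox{and}\qquad|\cL R_K-d(|K|)|\leq2\theta R_K/\delta_K^2 .
$$
\end{lemma}

\begin{proof}
We have $\nabla_iR_K=2(y^i-S_K)$ for $i\in K$ and $\nabla_iR_K=0$ otherwise, which gives the first two
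claims. In \eqref{gen}, $\frac12\Delta R_K=2(|K|-1)$ and each pair inside $K$ contributes $-2\theta/N$.
These terms add up to $d(|K|)$. With $\kappa(v)=v/\|v\|^2$, the remaining ones are
\begin{multline*}
-\frac{2\theta}N\sum_{j\notin K}\sum_{i\in K}\kappa(y^i-y^j)\cdot(y^i-S_K)\\
=-\frac\theta{N|K|}\sum_{j\notin K}\sum_{i,l\in K}[\kappa(y^i-y^j)-\kappa(y^l-y^j)]\cdot(y^i-y^l).
\end{multline*}
Since $\|\kappa(v)-\kappa(v')\|=\|v-v'\|/(\|v\|\,\|v'\|)$, this is at most $2\theta R_K/\delta_K^2$ in
absolute value.
\end{proof}

\section{Explosion and continuity at explosion}\label{expl}

\begin{proof}[Proof of Theorem~\ref{general}-(a)]
We use Lemma~\ref{super} with $D=\cX$, so that $\tau_D=\zeta$.

\vip
{\it Step 1.} The function $R=R_{\ig1,N\id}$ is positive on $\cX$ because $k_0\leq N$.
By Lemma~\ref{bessel} and since $d(N)\leq0$,
$$
\cL\sqrt R=\frac{d(N)-1}{2\sqrt R}\leq-\frac1{2\sqrt R}.
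$$
By Lemma~\ref{super}-(i), $\sqrt{R(X_t)}+\frac12\int_0^tR(X_s)^{-1/2}\dd s$ is a.s. bounded on
$[0,\zeta)$ by some finite random variable $H$. Hence $\zeta/(2H)\leq H$, and $\zeta<\infty$.

\vip
{\it Step 2.} If $\varphi\in C^2(\rr^2)$ is nonnegative with bounded second derivatives, then
$F_\varphi(y)=\sum_i\varphi(y^i)$ is admissible on $\cX$ and $\cL F_\varphi$ is bounded, by \eqref{gen}.
By Lemma~\ref{super}-(ii), $F_\varphi(X_t)$ a.s. has a finite limit as $t\uparrow\zeta$.

The choice $\varphi(v)=\|v\|^2$ shows that $X$ is bounded on $[0,\zeta)$. Since it is also continuous, the
set $\Lambda$ of its limit points as $t\uparrow\zeta$ is nonempty and connected. The choices
$\varphi(v)=(\rho-\|v-a\|^2)_+^3$, with $a\in\QQ^2$ and $\rho\in\QQ_+$, show that all $y\in\Lambda$ have
the same set of positions $\{y^1,\dots,y^N\}$. Thus $\Lambda$ is finite, and so it is a single point.
This point does not belong to $\cX$, by (P1).
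\end{proof}

\section{No isolated collisions}\label{isol}

\begin{proof}[Proof of Theorem~\ref{general}-(d)]
Choose $p\in(0,1)$ with $c=2-2p-d(|L|)>0$, and let
$D=\{y\in\cX:0<2\theta R_L(y)<c\,\delta_L(y)^2\}$. By Lemma~\ref{bessel},
$\cL(R_L^p)=pR_L^{p-1}(\cL R_L-2+2p)\leq0$ on $D$. Lemma~\ref{super}-(i) gives
\begin{equation}\label{escape}
\PP_y\Big(\sup_{t<\tau_D}R_L(X_t)>\eta\Big)\leq(R_L(y)/\eta)^p\qquad\hbox{for }y\in D\cap E_2,\ \eta>0.
\end{equation}

Fix positive rationals $s$ and $\eta$. Let $\sigma=\inf\{t\in[s,\zeta):R_L(X_t)=0\}$, with
$\inf\emptyset=\infty$, and $\sigma_n=2^{-n}(\lfloor2^n\sigma\rfloor+1)$. Let $A_n$ be the event that
$X_{\sigma_n}\in D$ and that, after $\sigma_n$, $R_L(X)$ exceeds $\eta$ before $X$ leaves $D$.
The stopping time $\sigma_n$ takes countably many values, so $X_{\sigma_n}\in E_2$ a.s. on
$\{\sigma_n<\zeta\}$, by (P3). The Markov property, \eqref{escape} and dominated convergence yield
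$$
\PP_x(A_n)\leq\E_x\Big[{\bf 1}_{\{\sigma_n<\zeta\}}\min\big(1,(R_L(X_{\sigma_n})/\eta)^p\big)\Big]
\longrightarrow0 .
$$
Hence a.s., for all $s$ and $\eta$, the event $A_n$ fails for infinitely many $n$.

Suppose now that $t$ is an isolated point of $\cZ_L$. We have $t>0$ since $x\in E_2$. Near $t$,
$\delta_L(X)$ is bounded away from $0$, so that $t$ is an isolated zero of $R_L(X)$. Therefore $t=\sigma$
for some rational $s$, and $X$ stays in $D$ during $(t,t+h]$ for some $h>0$. If $\eta<R_L(X_{t+h})$, then
$A_n$ holds for all large $n$, a contradiction.
\end{proof}

\section{A group cannot collapse before its subgroups}\label{coll}

In this section we fix $\e\in(0,1]$ and $L\subset K\subset\ig1,N\id$ with $|L|\geq2$, and we set
\begin{equation}\label{defD}
D=\{y\in\cX\;:\;\delta_K(y)>\e,\ \|y\|<1/\e,\ R_L(y)>0\}.
\end{equation}

\begin{prop}\label{key}
Assume one of the following conditions:

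\vip
(A) $L=K$ and $d(|K|)\geq2$;

(B) $L\neq K$ and $d(|L|)<2$.

\vip\noindent
Then $\PP_x(R_K(\bar X_{\tau_D})>0)=1$ for all $x\in D\cap E_2$.
\end{prop}

We write $R=R_K$. On $D$, we have $0<R<\e^{-2}$, and $\cL R$ is bounded by Lemma~\ref{bessel}.

\subsection{The shape of the group}
Consider the compact sphere
$$
\sS=\Big\{u\in(\rr^2)^K:\sum_{i\in K}u^i=0,\ \sum_{i\in K}\|u^i\|^2=1\Big\}
$$
and the map $U:D\to\sS$ given by $U^i(y)=(y^i-S_K(y))/\sqrt{R(y)}$. A function $g$ on $\sS$ is also viewed
as the function $g\circ U$ on $D$. We put
$$
\cA f=R\,\cL f\qquad\hbox{and}\qquad\Gamma(f)=R\,\|\nabla f\|^2 .
$$
For $z\in\sS$, we define $w_z(u)=\|u-z\|^2$ and the open neighborhood of $z$
$$
V_z=\{u\in\sS:u^i\neq u^j\hbox{ whenever }z^i\neq z^j\}.
$$
We say that $\eta\in(0,1]$ is {\it small for $z$} if $\{u\in\sS:w_z(u)\leq\eta\}\subset V_z$.

\begin{lemma}\label{shape}
Let $z\in\sS$, let $\eta$ be small for $z$, and write $w=w_z$.

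\vip
(i) The function $w$ is admissible on $U^{-1}(V_z)$, $\Gamma(w)=w(4-w)$, and $|\cA w|\leq C$ on
$\{w\leq\eta\}$.

(ii) Let $J\subset K$ be a cluster of $z$ with $|J|\geq2$, and let $r=R_J/R=R_J\circ U$. Then $r$ is
admissible on $U^{-1}(V_z)$, $\Gamma(r)=4r(1-r)$, and $|\cA r-d(|J|)|\leq Cr$ on $\{w\leq\eta\}$.
\end{lemma}

\begin{proof}
(i) Since $w=2-2z\cdot U=2-2R^{-1/2}\sum_{i\in K}z^i\cdot y^i$, we find
$$
\sqrt R\,\nabla_iw=2\big((z\cdot U)U^i-z^i\big)\quad\hbox{for }i\in K,\qquad
\nabla_iw=0\quad\hbox{for }i\notin K.
$$
This gives the admissibility and $\Gamma(w)=4-4(z\cdot U)^2=w(4-w)$. By homogeneity, $R\Delta w$ is a
continuous function of $U$, hence bounded. It remains to bound
$R\|\nabla_iw-\nabla_jw\|/\|y^i-y^j\|$. For $i,j\in K$, this is at most $2+2\|z^i-z^j\|/\|U^i-U^j\|$, which
is bounded on the compact subset $\{w\leq\eta\}$ of $V_z$. For $i\in K$ and $j\notin K$, it is at most
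$2\sqrt R/\e\leq2/\e^2$. For $i,j\notin K$, it vanishes.

\vip
(ii) On $U^{-1}(V_z)$ we have $\delta_J>0$, so $r$ is admissible there. Using
$\nabla R_J\cdot\nabla R=\|\nabla R_J\|^2=4R_J$ and $\|\nabla R\|^2=4R$, we get
$$
\Gamma(r)=4r(1-r)\qquad\hbox{and}\qquad\cA r=\cL R_J-r\,\cL R .
$$
On $\{w\leq\eta\}$, there is $c>0$ such that
$\delta_J\geq\min(c\sqrt R,\e)\geq\min(c,\e^2)\sqrt R$. Hence $|\cL R_J-d(|J|)|\leq Cr$ by
Lemma~\ref{bessel}, and $\cL R$ is bounded.
\end{proof}

The test functions below are $C^2$ functions of $w$ and $r$ that vanish where $w\geq\eta$. They are
admissible on the whole of $D$, because the open sets $U^{-1}(V_z)$ and $\{w>\eta\}$ cover $D$.

\subsection{The occupation measure}

\begin{proof}[Proof of Proposition~\ref{key}]
The function $\ell=-\log(\e^2R)$ is nonnegative and admissible on $D$, and
$$
\cL\ell=(2-\cL R)/R .
$$
In case (A), $\cL\ell\leq2\theta/\e^2$ by Lemma~\ref{bessel}, and Lemma~\ref{super}-(ii) gives the result
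since $\tau_D\leq\zeta<\infty$. In case (B), Lemma~\ref{ito} shows that
$$
\E_x[\ell(X_{\tau_n})]\leq\ell(x)+Ca_n,\qquad\hbox{where}\qquad
a_n=\E_x\Big[\int_0^{\tau_n}\frac{\dd t}{R(X_t)}\Big]<\infty .
$$
By Fatou's lemma, it suffices to prove that the nondecreasing sequence $(a_n)$ is bounded.
We assume that $a_n\to\infty$ and derive a contradiction in four steps.

\vip
{\it Step 1: a limit measure.} The formula
$$
\int_\sS g\,\dd\nu_n=\frac1{a_n}\E_x\Big[\int_0^{\tau_n}g(U(X_t))\frac{\dd t}{R(X_t)}\Big]
$$
defines probability measures $\nu_n$ on the compact set $\sS$. Along a subsequence, they converge weakly to
a probability measure $\nu$, whose support $\Sigma$ is nonempty. If $f$ is bounded and admissible on $D$, if
$g\in C(\sS)$ and if $\cA f\geq g$, then Lemma~\ref{ito} gives
$\int g\,\dd\nu_n\leq2\|f\|_\infty/a_n$, whence $\int g\,\dd\nu\leq0$. For such a pair $(f,g)$, therefore,
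\begin{equation}\label{test}
\hbox{if $g\geq0$ on $\Sigma$, then $g=0$ on $\Sigma$.}
\end{equation}

{\it Step 2: forbidden clusters.} We show that $z\notin\Sigma$ whenever $z\in\sS$ has a cluster $J$ with
$J=L$ or $|J|\geq k_0$. In both cases, $d(|J|)<2$ and $R_J>0$ on $D$. With the notation of
Lemma~\ref{shape}, choose $p\in(0,1)$ such that $d(|J|)-2+2p<0$, and set $h=r^p+w$, which is $C^2$ on $D$.
When $w$ is small enough,
$$
\cA h=pr^{p-1}\big[\cA r-2(1-p)(1-r)\big]+\cA w\leq pr^{p-1}\big[d(|J|)-2+2p+Cr\big]+C .
$$
The right-hand side tends to $-\infty$ as $r\to0$. So there is $\eta$, small for $z$, such that
$\cA h\leq0$, and even $\cA h\leq-1$, on $\{h\leq\eta\}$. The function $f=(\eta-h)_+^3$ then satisfies
$$
\cA f=-3(\eta-h)_+^2\cA h+3(\eta-h)_+\Gamma(h)\geq3(\eta-h)_+^2=:g .
$$
Since $g\geq0$ and $g(z)=3\eta^2>0$, \eqref{test} shows that $z\notin\Sigma$.

\vip
{\it Step 3: shapes without collision.} We show that $\Sigma$ does not meet
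$\sS_*=\{u\in\sS:u^i\neq u^j\hbox{ for all }i\neq j\}$. This set is open and dense in $\sS$. It is
connected, being a continuous image of the complement in $(\rr^2)^K$ of finitely many subspaces of
codimension $2$. Since $L\neq K$, some point of $\sS$ has $L$ as a cluster, so that $\Sigma\neq\sS$ by
Step~2. The open set $O=\sS_*\setminus\Sigma$ is thus nonempty, and it suffices to prove that it is closed
in $\sS_*$.

Let $z\in O$, so that $V_z=\sS_*$, and let $\eta$ be {\it any} number that is small for $z$.
For $q\geq3$ and $w=w_z$, the function $f=(\eta-w)_+^q$ satisfies
\begin{align*}
\cA f&=q(\eta-w)_+^{q-2}\Big[\frac{q-1}2w(4-w)-(\eta-w)\cA w\Big]\\
&\geq q(\eta-w)_+^{q-2}\big[(q-1)w-C\big]=:g,
\end{align*}
where $C$ does not depend on $q$. As $z\notin\Sigma$, we have $\min_\Sigma w>0$, and the last bracket is
positive on $\Sigma$ for $q$ large. By \eqref{test}, $\Sigma$ does not meet $\{w_z<\eta\}$.

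Now let $z'\in\sS_*$ be in the closure of $O$. Take $\rho\in(0,1]$ such that
$\{u\in\sS:\|u-z'\|\leq2\rho\}\subset\sS_*$, and $z\in O$ with $\|z-z'\|<\rho$. Then $\eta=\rho^2$ is small
for $z$ and $w_z(z')<\eta$, so that $z'\in O$.

\vip
{\it Step 4: the remaining shapes.} Choose $z\in\Sigma$ with the largest possible number of clusters.
By Step~3, it has a cluster $J$ with $|J|\geq2$. By Step~2, $|J|<k_0$, whence $d(|J|)>0$.
The clusters of any $u\in V_z$ refine those of $z$. By maximality, any $u\in\Sigma\cap V_z$ has the same
clusters as $z$. Thus $r=R_J$ vanishes on $\Sigma\cap V_z$.

Let $\eta$ be small for $z$, $w=w_z$, $\chi=(\eta-w)_+^3$ and $f=r\chi$. By Lemma~\ref{shape}, both
$|\cA\chi|$ and $\Gamma(\chi)^{1/2}$ are at most $C(\eta-w)_+$, while $r\leq1$ and $\Gamma(r)\leq4r$. Hence
$$
\cA f=\chi\,\cA r+r\,\cA\chi+R\,\nabla r\cdot\nabla\chi
\geq d(|J|)\,\chi-C\sqrt r\,(\eta-w)_+=:g .
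$$
On $\Sigma$ we have $g=d(|J|)\chi\geq0$, and $g(z)=d(|J|)\eta^3>0$. This contradicts \eqref{test}.
\end{proof}

\section{Conclusion}\label{concl}

\begin{proof}[Proof of Theorem~\ref{general}-(b)-(c)]
Consider a pair $(L,K)$ satisfying (A) or (B). We claim that $\PP_x$-a.s., whenever
$0\leq s<t\leq\zeta$ and $K$ is a cluster of $\bar X_t$,
\begin{equation}\label{descent}
\hbox{there is $K'$ with $L\subset K'\subsetneq K$ and $\cZ_{K'}\cap(s,t)\neq\emptyset$.}
\end{equation}

By (P3), the Markov property and Proposition~\ref{key}, the following holds a.s. for all rationals
$s'\in(0,\zeta)$ and $\e\in(0,1]$, with $D$ as in \eqref{defD}: we have $X_{s'}\in E_2$, and if
$X_{s'}\in D$, then the time $\tau=\inf\{v\geq s':X_v\notin D\}$ satisfies $R_K(\bar X_\tau)>0$.

Given $s$ and $t$ as above, use the continuity of $\bar X$ to choose rationals $s'\in(s,t)$ and $\e$ such
that $\delta_K(\bar X)>\e$ and $\|\bar X\|<1/\e$ on $[s',t]$. Then $X_{s'}\in D$, and $\tau\leq t$ because
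$X_t\notin D$. Moreover $\tau\neq t$, because $R_K(\bar X_t)=0$. So $\tau\in(s,t)$, and $X$ can only have
left $D$ because $R_L(X_\tau)=0$. Since $\delta_K(X_\tau)>0$ and $R_K(X_\tau)>0$, the cluster $K'$ of
$X_\tau$ that contains $L$ is a proper subset of $K$. This proves \eqref{descent}.

\vip
In case (A), no set $K'$ satisfies $L\subset K'\subsetneq K$. Hence $K$ is never a cluster at a positive
time, nor at time $0$ since $x\in E_2$. This is (b). In case (B), either $K'=L$, or we apply
\eqref{descent} again, to the pair $(L,K')$ and to an instant of $\cZ_{K'}\cap(s,t)$. The cardinality
decreases each time, so we reach $L$. This is (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We combine Theorem~\ref{general} with Lemma~\ref{dim}. Point (i) is contained in (a), and (v) follows
from (b).

By (a), $X_{\zeta-}$ has a cluster with at least $k_0$ elements. If it had a cluster $K$ with $|K|>k_0$, we
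could apply (c) at $t=\zeta$ to some $L\subset K$ with $|L|=k_0$, since $d(k_0)\leq0$. This would give
$\cZ_L\neq\emptyset$, which is impossible because $X_t\in E_{k_0}$ for $t<\zeta$. This proves (ii).

Finally, $d(k)<2$ for $k\in\{2,k_2,k_1\}$, and $k_2\geq5$. So (c) applies to the pair $K\subsetneq K_0$ of
(iii) at time $\zeta$, and to the pairs $L\subsetneq K$ of (iv) and (vi) at time $t$. The sets of instants
in these three points are thus nonempty. They have no isolated point by (d), and so they are infinite.
\end{proof}

\appendix

\section{An elementary computation}\label{app}

\begin{proof}[Proof of Lemma~\ref{dim}]
Let $a=2N/\theta\in(2,N]$. Then $k_0=\lceil a\rceil$ and $d(k)=\frac2a(k-1)(a-k)$, which gives the first
sentence. Assume now that $a>6$, so that $k_0\geq7$. We have
$$
d(k)-2=\frac2a\big[(k-2)(a-k-1)-2\big].
$$
This is negative for $k=2$, and also for $k=k_1$ because $a-k_0\leq0$. It is positive for $k=3$ because
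$a-4>2$, and for $4\leq k\leq k_0-3$ because then $k-2\geq2$ and $a-k-1>1$. The only value left is
$k=k_0-2$, which is settled by the definition of $k_2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{b}{\sc M. Bena\"im}, Stochastic persistence, arXiv:1806.08450.

\bibitem{cp}{\sc P. Cattiaux, L. P\'ed\`eches}, The 2-D stochastic Keller-Segel particle model: existence
and uniqueness, {\it ALEA Lat. Am. J. Probab. Math. Stat.} {\bf 13} (2016), 447--463.

\bibitem{fj}{\sc N. Fournier, B. Jourdain}, Stochastic particle approximation of the Keller-Segel equation
and two-dimensional generalization of Bessel processes, {\it Ann. Appl. Probab.} {\bf 27} (2017),
2807--2861.

\bibitem{ft}{\sc N. Fournier, Y. Tardy}, Collisions of the supercritical Keller-Segel particle system,
{\it J. Eur. Math. Soc.}, DOI 10.4171/JEMS/1450, arXiv:2110.08490.

\bibitem{fot}{\sc M. Fukushima, Y. Oshima, M. Takeda}, {\it Dirichlet forms and symmetric Markov
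processes}, second edition, de Gruyter, 2011.

\bibitem{gt}{\sc D. Gilbarg, N.S. Trudinger}, {\it Elliptic partial differential equations of second
order}, Springer, 2001.

\bibitem{vmt}{\sc P. van Meurs, Y. Tardy}, Strong well-posedness of a singular SDE for signed Coulomb
particles, arXiv:2605.16788.

\bibitem{ss}{\sc T. Senba, T. Suzuki}, Chemotactic collapse in a parabolic-elliptic system of mathematical
biology, {\it Adv. Differential Equations} {\bf 6} (2001), 21--50.

\bibitem{t}{\sc Y. Tardy}, Existence, uniqueness, Feller property and Dirichlet form of the Keller-Segel
particle system up to blow up, arXiv:2611.08207.

\end{thebibliography}
\end{document}
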